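\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb}
\newcommand{\rmd}{\,\mathrm{d}}
\newtheorem{rema}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\def\g{\gamma}
\def\phi{\varphi}
\def\E{{\mathbb{E}\,}}
\def\P{{\mathbb{P}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cox}{\hspace*{\fill}\rule{6pt}{6pt}\par\vskip 4mm}

\title{A short proof of the Dickman limit\\ for forest fires on $\Z_+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the forest fire model on $\Z_+$ in which trees grow at rate one and
fires start only at the origin. Volkov proved that the time between two
burnouts of site $n$, divided by $\log n$, has a limit law whose survival
function is the Dickman function. We give a short proof of this theorem. The
Laplace transform of the time in question is expressed through a single
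integral with a positive integrand. Dominated convergence then gives the
limit, and one differentiation gives Dickman's equation.

We also give short proofs of Volkov's exponential tail bound on transitive
graphs, and of the asymptotics of $\sum_{k=1}^n\binom nk(-1)^k\log k$. Neither
is needed for the limit theorem.
\end{abstract}

\section{Introduction and results}

Attach to the sites of $\Z_+=\{0,1,2,\dots\}$ independent Poisson clocks of
rate $1$. Each site is either {\it vacant} or {\it occupied}, and at time $0$
all are vacant. A ring makes a vacant site occupied and has no effect on an
occupied one. At the moment when site $0$ becomes occupied, its whole occupied
cluster {\it burns}, that is, turns vacant. So site $0$ burns at each ring of
its clock, and a site $n\ge1$ burns at those burnouts of site $n-1$ which find
it occupied.

This is a special case of the signal-recovery system of van den Berg and
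T\'oth~\cite{BT}, who found a recursion for the Laplace transforms of the times
between burnouts. The limit law of these times, stated as
Theorems~\ref{thm_conv} and~\ref{thm_Di} below, is due to Volkov~\cite{V}.
Variants of the model are studied in~\cite{CMV} and~\cite{BV}, but we know of
no other proof of the limit theorem. The proof in~\cite{V} solves the recursion
as a product with binomial exponents and expands its logarithm in a power
series. It then needs the asymptotics of the alternating sums
$\sum_k\binom nk(-1)^k\log k$ and $\sum_k\binom nk(-1)^kk^{-m}$, $m\ge1$, and
it identifies the limit with the help of known properties of the Dickman
function. We start from the same recursion but solve it by an integral, after
which none of these steps is needed. Linearizing such a recursion by a
logarithm is a familiar device for one-dimensional coalescence models, where
the limiting transform (\ref{eq_lim}) also occurs; see~\cite{DGY,SE,FMRT}.

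Let $\tau_n$ be the time of the first burnout of site $n$. The sites
$0,\dots,n$ evolve independently of the remaining clocks, and they are all
vacant just after $n$ burns. By the strong Markov property, the times between
consecutive burnouts of $n$ are therefore i.i.d.\ copies of $\tau_n$. They are
a.s.\ finite by induction, because $\tau_n$ is the first burnout of $n-1$ after
the first ring at $n$.

We use two textbook facts about Laplace transforms
(\cite{F}, Section XIII.1). {\it Uniqueness:} a measure on $[0,\infty)$ whose
transform is finite for all $s>0$ is determined by it. {\it Continuity:} if
$X_n\ge0$, $\E e^{-sX_n}\to L(s)$ for all $s>0$, and $L(0+)=1$, then $X_n$
converges in distribution to a random variable with transform $L$. We also use
the expansion of the exponential integral (\cite{AS}, 5.1.11): for $s>0$,
\begin{equation}\label{eq_E1}
 E_1(s):=\int_1^\infty e^{-sx}\,\frac{\rmd x}{x}
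 =-\g-\log s-\sum_{m=1}^\infty\frac{(-s)^m}{m\cdot m!},
\end{equation}
where $\g$ is Euler's constant.

\begin{lemma}\label{lem_int}
For all $n\ge0$ and $s>0$,
\begin{equation}\label{eq_int}
 1-\E e^{-s\tau_n}
 =\exp\left\{-\int_0^\infty e^{-sx}\,(1-e^{-x})^{n+1}\,\frac{\rmd x}{x}\right\}.
\end{equation}
\end{lemma}
{\sl Proof.} Call the left-hand side $q_n(s)$. Then $q_n(s)=\P(\zeta<\tau_n)$,
where $\zeta$ is an independent exponential time of rate $s$. Let $n\ge1$ and
let $\sigma$ be the first ring at $n$. The burnouts of $n-1$ cut the time axis
into intervals of i.i.d.\ lengths, independent of $\zeta$ and $\sigma$, and
$\tau_n$ is the right end of the interval containing $\sigma$. Thus
$\zeta<\tau_n$ exactly when, for some $k\ge0$, the first $k$ intervals contain
neither $\zeta$ nor $\sigma$ and the next one contains $\zeta$. As
$\min(\zeta,\sigma)$ is exponential of rate $s+1$, lack of memory gives
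\begin{equation}\label{eq_rec}
 q_n(s)=\sum_{k=0}^\infty\bigl(1-q_{n-1}(s+1)\bigr)^k\,q_{n-1}(s)
 =\frac{q_{n-1}(s)}{q_{n-1}(s+1)}.
\end{equation}
(This is the recursion of \cite{BT} and \cite{V}.) The integral $I_n(s)$ in
(\ref{eq_int}) satisfies $I_n(s)=I_{n-1}(s)-I_{n-1}(s+1)$, as one sees by
multiplying out one factor $1-e^{-x}$. Hence $e^{-I_n}$ also obeys
(\ref{eq_rec}). Finally, $q_0(s)=s/(s+1)$, while Frullani's integral gives
$$
 I_0(s)=\int_0^\infty\!\!\int_s^{s+1}e^{-ux}\rmd u\rmd x=\log\frac{s+1}{s}.
$$
So $q_n=e^{-I_n}$ for every $n$. \Cox

\begin{thm}\label{thm_conv}
As $n\to\infty$, the variables $\xi_n=\tau_n/\log n$ converge in distribution
to a random variable $\xi\ge0$ with
\begin{equation}\label{eq_lim}
 \E e^{-s\xi}=1-e^{-E_1(s)},\qquad s>0.
\end{equation}
Its mean is $e^\g$, and for every real $t$
\begin{equation}\label{eq_mgf}
 \E e^{t\xi}=\phi(t):=1+e^\g\,t\,
 \exp\left\{\sum_{m=1}^\infty\frac{t^m}{m\cdot m!}\right\}.
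\end{equation}
In the notation of \cite{V}, $\phi(t)=1+\exp\{{\rm Ei}(t)\}$ with
${\rm Ei}(t)=\g+\log t+\sum_{m\ge1}t^m/(m\cdot m!)$.
\end{thm}
{\sl Proof.} Let $n\ge2$. Replacing $s$ by $s/\log n$ and $x$ by $x\log n$ in
(\ref{eq_int}), we get
$$
 1-\E e^{-s\xi_n}=\exp\left\{-\int_0^\infty e^{-sx}\,\frac{G_n(x)}{x}\rmd x\right\},
 \qquad G_n(x):=(1-n^{-x})^{n+1}.
$$
Here $G_n(x)\to0$ for $x<1$ and $G_n(x)\to1$ for $x>1$. Also $G_n(x)\le2x$.
This is trivial for $x\ge1/2$, and for $x<1/2$
$$
 G_n(x)\le(x\log n)(1-n^{-1/2})^n\le x\,(\log n)\,e^{-\sqrt n}\le x.
$$
By dominated convergence the integral tends to $E_1(s)$. Since
$E_1(0+)=\infty$, the continuity theorem yields the convergence in distribution
and (\ref{eq_lim}).

For $t<0$, formula (\ref{eq_mgf}) is (\ref{eq_lim}) rewritten by means of
(\ref{eq_E1}). Differentiating it $k$ times and letting $t\uparrow0$, we obtain
$\E\xi^k=\phi^{(k)}(0)$ by monotone convergence; in particular $\E\xi=e^\g$.
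As $\phi$ is entire, for $t\ge0$ we have
$\E e^{t\xi}=\sum_k t^k\,\E\xi^k/k!=\phi(t)$. \Cox

\begin{thm}\label{thm_Di}
The survival function $\rho(x)=\P(\xi>x)$ is the Dickman function: it is
continuous, and
$$
 \rho(x)=1\quad(x\le1),\qquad x\rho'(x)=-\rho(x-1)\quad(x>1).
$$
The variable $\xi$ has a density $f$ with
$$
 f(x)=0\quad(x\le1),\qquad (xf(x))'=-f(x-1)\quad(x>1),
$$
where at the corner $x=2$ the derivative is taken from the left.
\end{thm}
{\sl Proof.} By (\ref{eq_lim}) and Fubini's theorem,
$e^{-E_1(s)}=s\int_0^\infty e^{-sx}\rho(x)\rmd x$. Since $E_1'(s)=-e^{-s}/s$,
differentiating (\ref{eq_lim}) gives
$$
 \E\bigl(\xi e^{-s\xi}\bigr)=\frac{e^{-s}}{s}\,e^{-E_1(s)}
 =\int_1^\infty e^{-sx}\rho(x-1)\rmd x .
$$
By uniqueness, $x\,\P(\xi\in{\rm d}x)=\rho(x-1)1_{\{x>1\}}\rmd x$. Letting
$s\to\infty$ in (\ref{eq_lim}) shows that $\P(\xi=0)=0$. Hence $\xi$ has the
density
$$
 f(x)=\frac{\rho(x-1)}{x}\,1_{\{x>1\}}.
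$$
It follows that $\rho$ is continuous, equals $1$ for $x\le1$, and satisfies
$x\rho'(x)=-xf(x)=-\rho(x-1)$ for $x>1$. Differentiating $xf(x)=\rho(x-1)$
gives the equation for $f$. \Cox

This completes the proof of the limit theorem. The rest of the paper consists
of complements. Let $M_n$ be the first time by which all the clocks at
$0,\dots,n$ have rung, so that $\P(M_n\le x)=(1-e^{-x})^{n+1}$. This variable
appears in~\cite{BT} as a lower bound for $\tau_n$. Lemma~\ref{lem_int} says
that it determines the law of $\tau_n$: in the language of~\cite{GOT}, the
harmonic renewal measure of $\tau_n$ is $\P(M_n\le x)\rmd x/x$.

\begin{rema}\rm
Dickman's equation has an exact analogue for each $n$. Differentiating
(\ref{eq_int}) gives
$\E(\tau_ne^{-s\tau_n})=s^{-1}q_n(s)\,\E e^{-sM_n}$. By uniqueness,
$$
 x\,\P(\tau_n\in{\rm d}x)=\P(M_n\le x<M_n+\tau_n')\rmd x,
$$
where $\tau_n'$ is a copy of $\tau_n$ independent of $M_n$. This is Dickman's
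equation with the random delay $M_n$, and $M_n/\log n\to1$ in probability.
\end{rema}

The asymptotics of the mean, which is an ingredient of the proof in~\cite{V},
now comes out as a by-product. The limit in (b) below goes back to Flajolet
and Sedgewick~\cite{FS}; it was applied to $\E\tau_n$ in~\cite{BT} and proved
by elementary means in~\cite{V}. The proposition is proved in
Section~\ref{sec_comb}.

\begin{prop}\label{prop_mean}
Let $A_n=\sum_{k=1}^{n+1}\binom{n+1}{k}(-1)^k\log k$. Then
\begin{itemize}
\item[(a)] $\log\E\tau_n=\g+\E\log M_n=A_n$ for every $n\ge0$;
\item[(b)] $A_n-\log\log n\to\g$, and hence $\E\xi_n\to e^\g$;
\item[(c)] $\E e^{t\xi_n}\to\phi(t)$ for every real $t$.
\end{itemize}
\end{prop}

\section{Generalizations}

Suppose first that the clock at site $i\in\Z_+$ has rate $r_i>0$. The proof of
Lemma~\ref{lem_int}, with $s+r_n$ in place of $s+1$, shows that
(\ref{eq_int}) holds with $(1-e^{-x})^{n+1}$ replaced by
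$\prod_{i=0}^n(1-e^{-r_ix})$. This displays the symmetry of the law of $\tau_n$
in the rates, which was discovered in~\cite{BT}.

Now return to rate $1$ and run the model on a connected, locally finite graph
$G$, with a vertex $v_0$ playing the role of $0$. Write $\theta(p)$ for the
probability that $v_0$ lies in an infinite cluster of site percolation with
parameter $p$, and $p_c$ for the critical value. The next statement is the tail
bound of~\cite{V}, with the same exponent and without its prefactor
$x(1-p)+1$. The percolation step of the proof is taken from~\cite{V}; a
standard exponential martingale replaces the large deviation computation made
there.

\begin{thm}\label{thm_tail}
Let $G$ be transitive with $p_c<1$, and assume that site percolation on $G$ has
a.s.\ at most one infinite cluster. Fix $p\in(p_c,1)$, put $S=-\log(1-p)$ and
$\beta=1-\theta(p)^2/p\in(0,1)$, and let $\lambda$ be the smallest positive
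root of $\lambda e^{S(1-\lambda)}=1-\beta$. Then the first burnout time $\eta$
of any vertex $v$ satisfies
$$
 \P(\eta>x)\le\beta^{-1}e^{-\lambda x},\qquad x>0.
$$
\end{thm}
{\sl Proof.} Let $T_1<T_2<\dots$ be the rings at $v_0$, let $T_0=0$, and put
$D_i=T_i-T_{i-1}$. Condition on these times. The vertices other than $v_0$
whose clocks ring during $(T_{i-1},T_i)$ are occupied just before $T_i$. They
form a site percolation with parameter $1-e^{-D_i}$, independently for
different $i$. If $D_i\ge S$, this parameter is at least $p$, so they join $v$
to $v_0$ with probability at least
$$
 \P_p(v\leftrightarrow v_0\mid v_0\mbox{ is open})\ge\theta(p)^2/p=1-\beta,
$$
by uniqueness of the infinite cluster, the FKG inequality and transitivity. In
that case $v$ burns at $T_i$. Hence $\P(\eta>x)\le\E\beta^N$, where $N$ counts
the indices $i$ with $T_i\le x$ and $D_i\ge S$.

We have $\lambda<1$, because $ue^{S(1-u)}$ equals $0$ at $u=0$ and $1$ at
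$u=1$. The i.i.d.\ variables $Y_i=e^{\lambda D_i}\beta^{1_{\{D_i\ge S\}}}$ have
mean
$$
 \frac{1-(1-\beta)e^{-S(1-\lambda)}}{1-\lambda}=1,
$$
so $Y_1\cdots Y_k$ is a positive martingale. Stopping it at
$K=\min\{k:T_k>x\}$ and using Fatou's lemma, we obtain
$1\ge\E(Y_1\cdots Y_K)\ge e^{\lambda x}\,\E\beta^{N+1}$. \Cox

\section{Proofs of the combinatorial results}\label{sec_comb}

{\sl Proof of Proposition~\ref{prop_mean}.} (a) By Fubini's theorem the
integral in (\ref{eq_int}) equals $\E E_1(sM_n)$. By (\ref{eq_E1}),
$$
 E_1(sM_n)=-\g-\log s-\log M_n+\int_0^{M_n}\frac{1-e^{-sx}}{x}\rmd x .
$$
Here $\log M_n$ is integrable, as $M_n$ has a bounded density and an
exponential tail. Therefore
\begin{equation}\label{eq_mean}
 \frac{1-\E e^{-s\tau_n}}{s}
 =\exp\left\{\g+\E\log M_n-\int_0^\infty\frac{1-e^{-sx}}{x}\,\P(M_n>x)\rmd x\right\}.
\end{equation}
The last integral lies between $0$ and $s\,\E M_n$, so letting $s\downarrow0$
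gives the first equality. For the second, integrate $\log x$ against the
density $\sum_{k=1}^{n+1}\binom{n+1}{k}(-1)^{k+1}ke^{-kx}$ of $M_n$, using
$\int_0^\infty ke^{-kx}\log x\rmd x=-\g-\log k$.

(b) The variable $M_n/\log n$ has distribution function $G_n$, so
$$
 \E\log M_n-\log\log n=\int_1^\infty\frac{1-G_n(x)}{x}\rmd x
 -\int_0^1\frac{G_n(x)}{x}\rmd x .
$$
The first integral is at most $2/\log n$, since $1-G_n(x)\le2n^{1-x}$. The
second tends to $0$ by dominated convergence, since $G_n(x)\le2x$. Now
apply~(a).

(c) After rescaling, (\ref{eq_mean}) reads
$$
 \E e^{t\xi_n}=1+t\,(\E\xi_n)\,
 \exp\left\{\int_0^\infty\frac{e^{tx}-1}{x}\,\bigl(1-G_n(x)\bigr)\rmd x\right\},
 \qquad t<0 .
$$
As $1-G_n(x)\le\min(1,2n^{1-x})$, the right-hand side is analytic in the disc
$|t|<\log n$. The moment argument that ends the proof of
Theorem~\ref{thm_conv} thus extends the identity to $0\le t<\log n$. By the
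same bound and dominated convergence, for each fixed real $t$ the integral
tends to
$$
 \int_0^1\frac{e^{tx}-1}{x}\rmd x=\sum_{m=1}^\infty\frac{t^m}{m\cdot m!}.
$$
Together with (b), this proves (c). \Cox

\end{document}
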